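\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\de}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\title{Prescription of the Steklov spectrum and of the volume in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small
\textsc{Abstract.---}
On a compact manifold of dimension $n\geq3$ with boundary, we prescribe
simultaneously the conformal class, the metric near the boundary, the volume,
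and the first positive Steklov eigenvalues $a_1\leq\dots\leq a_N$. The possible
volumes form a half-line. Its endpoint is comparable to
$\sum_{k\geq1}(a_k/k)^{n/(n-2)}$, where $a_k=a_N$ for $k>N$, with constants
independent of $N$ and of the sequence. We also show that an unbounded
nondecreasing sequence is the whole variational Steklov spectrum of a possibly
singular conformal metric of finite volume if and only if this series converges.

Keywords: Steklov spectrum, prescription of eigenvalues, volume, conformal
geometry.
}

\section{Introduction}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq3$
with nonempty smooth boundary, and let $\rho\in C^0(\partial M)$ be positive.
We write $0=\sigma_0<\sigma_1(M,g,\rho)\leq\sigma_2(M,g,\rho)\leq\cdots$ for
the eigenvalues of the Steklov problem
\begin{equation}
\Delta u=0\ \text{ in }M,\qquad
\frac{\partial u}{\partial\nu}=\sigma\rho u\ \text{ on }\partial M.
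\end{equation}

Using the method of Y.~Colin de Verdière (\cite{cdv87}, \cite{cdv88}),
P.~Jammes proved in \cite{ja14} that finitely many of these eigenvalues can be
given arbitrary values, with multiplicities, by a conformal change of metric.
His theorem controls neither the boundary metric nor the volume. B.~Colbois,
A.~El Soufi and A.~Girouard \cite{ceg19} later obtained arbitrarily large or
small eigenvalues by conformal changes that fix the boundary metric. When the
conformal class is free, the volume can be prescribed together with finitely
many Laplace eigenvalues (J.~Lohkamp \cite{lo96}; X.~He and Z.~Wang \cite{hw23}
for the Dirichlet problem). Within a conformal class, Jammes pointed out that
upper bounds stand in the way. A.~Hassannezhad \cite{ha11} showed that
\begin{equation}\label{intro:has}
\sigma_k(M,\tilde g,\rho)\int_{\partial M}\rho\,\de v_{\tilde g}
\leq C\,k^{2/n}\Vol(M,\tilde g)^{(n-2)/n}
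\end{equation}
for all $\tilde g$ conformal to $g$ (see \cite{km21} for the density, and
\cite{ceg11}, \cite{cpv26} for related bounds of the same order).

The purpose of this article is to determine when the volume can be prescribed.
For a nondecreasing sequence $a=(a_k)_{k\geq1}$ of positive numbers, set
\[
p=\frac n{n-2},\qquad \cS(a)=\sum_{k=1}^\infty\Big(\frac{a_k}k\Big)^p .
\]
In this sum, a finite sequence $a_1,\dots,a_N$ is extended by $a_k=a_N$ for
$k>N$.

\begin{theo}\label{intro:th1}
There is a constant $C=C(M,g,\rho)$ with the following property. To each
$N\geq1$ and each sequence $0<a_1\leq\dots\leq a_N$ corresponds a threshold
$V_*(a)$, with
\[
C^{-1}\cS(a)\leq V_*(a)\leq C\,\cS(a),
\]
such that a smooth metric $\tilde g$ conformal to $g$ and satisfying
\[
\tilde g=g\text{ near }\partial M,\qquad\Vol(M,\tilde g)=V,\qquad
\sigma_k(M,\tilde g,\rho)=a_k\quad(1\leq k\leq N)
\]
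exists for every $V>V_*(a)$, and for no $V<V_*(a)$.
\end{theo}

Inequality (\ref{intro:has}) is too weak to give the lower bound on $V_*$. We
strengthen it as follows.

\begin{theo}\label{intro:th2}
There is a constant $C=C(M,g)$ such that, for every metric $\tilde g$ conformal
to $g$ and every positive $\rho\in C^0(\partial M)$,
\[
\sum_{k=1}^\infty\bigg(\frac{\sigma_k(M,\tilde g,\rho)}k
\int_{\partial M}\rho\,\de v_{\tilde g}\bigg)^p\leq C\Vol(M,\tilde g).
\]
\end{theo}

\begin{remark}
Keeping only the terms of index between $k$ and $2k$ gives back
(\ref{intro:has}), with a constant depending on $(M,g)$. Thus (\ref{intro:has})
bounds the sequence $(\sigma_k/k)$ in weak $\ell^p$, and
Theorem~\ref{intro:th2} bounds it in $\ell^p$. By Theorem~\ref{intro:th1}, only
the constant can still be improved.
\end{remark}

\begin{remark}
Let $b=\int_{\partial M}\rho\,\de v_{\tilde g}$. By scaling, the two theorems
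show that $a$, $V$ and $b$ can be prescribed together in the conformal class if
$V\geq Cb^p\cS(a)$, and cannot if $V<C^{-1}b^p\cS(a)$. In particular, the
obstruction mentioned in \cite{ja14} disappears when $b$ is left free: every
finite spectrum is then compatible with every volume.
\end{remark}

Since the constants do not depend on $N$, it is natural to ask for the whole
spectrum. Weyl's law forbids this for a general sequence if the metric is
smooth up to the boundary. We therefore allow measurable conformal factors,
keep the boundary measure $\rho\,\de v_g$, and define the eigenvalues by the
min-max formula over Lipschitz functions (paragraph~\ref{rec:def}).

\begin{theo}\label{intro:th3}
Let $0<a_1\leq a_2\leq\cdots$ tend to infinity. There is a measurable metric of
finite volume, conformal to $g$, whose variational Steklov eigenvalues for the
measure $\rho\,\de v_g$ are $\sigma_k=a_k$ for all $k\geq1$, if and only if
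$\cS(a)<\infty$.

In that case the volume can be any number $V\geq C(M,g,\rho)\,\cS(a)$. If
$\partial M$ is connected, the metric can be chosen smooth in the interior of
$M$. In general it can be chosen smooth outside $\partial M$ and finitely many
arcs joining its components.
\end{theo}

\begin{remark}
We do not determine the best constants, nor whether the threshold $V_*(a)$ is
attained. We also do not know whether the arcs in Theorem~\ref{intro:th3} can
be avoided.
\end{remark}

The proof in \cite{ja14} collapses the manifold onto a graph. Here we cannot do
so, because a thin tube of given conductance has a large volume. We use instead
a great many disjoint tubes, which together fill a definite part of the
manifold. That nonlocal forms are limits of isotropic Dirichlet integrals in
dimension $n\geq3$ is a theorem of M.~Camar-Eddine and P.~Seppecher
\cite{cs02}. Our main tool, Theorem~\ref{conv:main}, is a boundary version of
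this phenomenon with control of the volume. It uses the congestion of a family
of paths, as in \cite{ds91}, and random routing, in the spirit of the thick
embeddings of Kolmogorov and Barzdin (see \cite{gg12}). The fixed point
argument that makes the eigenvalues exact is Colin de Verdière's.

Section~\ref{rec} collects facts on the Steklov problem. The convergence
theorems are proved in Section~\ref{conv} and applied in Section~\ref{presc} to
construct the metrics. Section~\ref{bound}, which is independent of these two,
contains the proof of Theorem~\ref{intro:th2} and of the necessary conditions.

\section{The Steklov problem}\label{rec}
\subsection{Conformal metrics and variational eigenvalues}\label{rec:def}
Put $m=n-1$. Unless otherwise stated, lengths, gradients and integrals refer to
$g$. We write a conformal metric as $\tilde g=\gamma^{2/(n-2)}g$ and call
$\gamma$ its \emph{conductivity}. Then
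\[
\int|\de u|_{\tilde g}^2\,\de v_{\tilde g}=\int\gamma|\de u|^2,\qquad
\Vol(M,\tilde g)=\int_M\gamma^p .
\]
Let $G$ be $M$ or a compact smooth domain of $M$, and let $d$ be the distance
to $\partial G$. Normal coordinates identify a collar of $\partial G$ with
$\partial G\times[0,t]$. A \emph{boundary measure} $\mu$ is a measure on
$\partial G$ whose density lies between two positive constants. The norm of
$L^2(\mu)$ is written $\|\cdot\|$. The norm $\|f\|_{\Lip}$ is the sum of
$\sup|f|$ and of the Lipschitz constant of $f$ for the distance of $M$.

For $0\leq\gamma\in L^1(G)$ and $f\in\Lip(\partial G)$, set
\[
Q_\gamma(f)=\inf\Big\{\int_G\gamma|\de u|^2:\ u\in\Lip(G),\
u_{|\partial G}=f\Big\}.
\]
The variational eigenvalues (compare \cite{ko14}) are
\begin{equation}\label{rec:minmax}
\sigma_k(\gamma,\mu)=\inf_F\ \sup_{f\in F\setminus\{0\}}
\frac{Q_\gamma(f)}{\|f\|^2},
\end{equation}
where $F$ ranges over the $(k+1)$-dimensional subspaces of $\Lip(\partial G)$.
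Suppose that $\gamma$ is smooth and positive. Then the infimum defining
$Q_\gamma$ may be taken in $H^1$, and $Q_\gamma$ extends to a closed form on
$H^{1/2}(\partial G)$. Its operator $\Lambda_\gamma$ on $L^2(\mu)$ has compact
resolvent, and $\sigma_k(M,\tilde g,\rho)=\sigma_k(\gamma,\rho\,\de v_{\tilde
g})$. We call $\gamma$ \emph{regular} if it is smooth, positive, and equal to
$1$ near $\partial G$.

\subsection{Comparison with a bounded operator}
\begin{definition}
Let $A\geq0$ be a bounded self-adjoint operator on $L^2(\mu)$. A quadratic form
$Q$ is \emph{$\varepsilon$-close} to $A$ if, for all $f\in\Lip(\partial G)$,
\begin{equation}\label{rec:close}
\langle Af,f\rangle-\varepsilon\|f\|^2\leq Q(f)\leq
\langle Af,f\rangle+\varepsilon\|f\|_{\Lip}^2 .
\end{equation}
\end{definition}
If $Q=Q_\gamma$ with $\gamma$ regular, the first inequality extends to
$H^{1/2}$ by density.

\begin{lem}\label{rec:res}
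Fix $A$, a number $K>0$ and an orthogonal projection $P$ of finite rank. Then
$P(K+\Lambda_\gamma)^{-1}P\to P(K+A)^{-1}P$ as $\varepsilon\to0$, uniformly
over the regular $\gamma$ for which $Q_\gamma$ is $\varepsilon$-close to $A$.
\end{lem}
\begin{proof}
We have $\langle(K+\Lambda_\gamma)^{-1}h,h\rangle=\sup_{f\in\Lip}
\big(2\langle f,h\rangle-K\|f\|^2-Q_\gamma(f)\big)$. By (\ref{rec:close}) this
is at most $\langle(K-\varepsilon+A)^{-1}h,h\rangle$. Testing with a fixed $f$
shows that its lower limit is at least $\langle(K+A)^{-1}h,h\rangle$. We
conclude by polarization.
\end{proof}

\subsection{A Haar basis on the boundary}\label{rec:haar}
Here $\mu=\rho\,\de v_g$ on $\partial M$. A triangulation divides $\partial M$
into $L$ pieces, each of which we identify with the cube $[0,1]^m$ by a
bi-Lipschitz map.

Define partitions $\mathcal I_l$ of $[0,1]$, starting from the trivial one
$\mathcal I_0$. To obtain $\mathcal I_l$, bisect every interval of $\mathcal
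I_{l-1}$, and then cut an interval $I_l$ of length at most $8^{-l}$ from one
end of one of the halves. We choose the $I_l$ so that each endpoint that ever
occurs is adjacent to infinitely many $I_l$, on each of its sides in $[0,1]$.
This is possible because there are countably many such requirements. The
partition $\mathcal I_l$ has $2^{l+1}-1$ intervals, each at most half as long
as its parent. Taking products in each cube divides $\partial M$ into
$k_l+1=L(2^{l+1}-1)^m$ boxes.

Splitting one cell in two at a time, we obtain nested partitions $\mathcal
P_k$, $k\geq0$, where $\mathcal P_k$ has $k+1$ cells and $\mathcal P_{k_l}$ is
the above partition into boxes. We do this so that for $k\geq L-1$ all cells
are boxes; their diameters are then $O(k^{-1/m})$. Let $P_k$ be the orthogonal
projection onto the functions constant on the cells of $\mathcal P_k$. Its
kernel is $J_k=\sum_{\Omega\in\mathcal P_k}1_{\Omega\times\Omega}/\mu(\Omega)$,
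and
\begin{equation}\label{rec:var}
\|f-P_kf\|^2=\frac12\iint J_k(x,y)\,(f(x)-f(y))^2\,\de\mu\,\de\mu .
\end{equation}
Let $(h_k)_{k\geq0}$ be an orthonormal basis of $L^2(\mu)$ such that
$h_0,\dots,h_k$ span the range of $P_k$. Our models are the operators
$h_k\mapsto a_kh_k$, where $a_0=0$. They are classical, under the names of
Soules matrices \cite{so83} and hierarchical Laplacians \cite{bgpw14}. The
short intervals $I_l$ are needed only for the next lemma.

\begin{lem}\label{rec:core}
If $0\leq a_k=O(k^{2/n})$, then $\Lip(\partial M)$ is a dense subspace of the
domain of the closed form $E(f)=\sum a_k\langle f,h_k\rangle^2$.
\end{lem}
\begin{proof}
Grouping the indices $k_l<k\leq k_{l+1}$ gives
\begin{equation}\label{rec:E}
E(f)\leq C\|f\|^2+C\sum_{l\geq0}4^{lm/n}\|f-P_{k_l}f\|^2 .
\end{equation}
For Lipschitz $f$ we have $\|f-P_{k_l}f\|^2=O(4^{-l})$, so $E(f)<\infty$.

It remains to approximate $1_\Omega$, for a box $\Omega$ of some level $l_0$.
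For each of its $2m$ faces choose $l_i>l_0$ such that $I_{l_i}$ is adjacent to
the face from the inside. Let $\psi_i$ be the function on $\Omega$, depending
on the corresponding coordinate, that equals $1$ on the face, decreases
affinely to $0$ across $I_{l_i}$, and vanishes elsewhere. Then
$\varphi=1_\Omega\prod_i(1-\psi_i)$ is Lipschitz on $\partial M$.

The support of $\psi_i$ has measure $O(8^{-l_i})$. For $l\geq l_i$ it is a
union of boxes of level $l$, on each of which $\psi_i$ oscillates by at most
$2^{l_i-l}$. Hence $\|\psi_i-P_{k_l}\psi_i\|^2\leq C2^{-l_i}4^{-l}$ for all
$l$. It follows that
\[
\|(I-P_{k_l})(1_\Omega-\varphi)\|^2\leq C4^{-l}\sum_i2^{-l_i}.
\]
Indeed, for $l\geq l_0$ use (\ref{rec:var}) and the bound
$|\varphi(x)-\varphi(y)|\leq\sum|\psi_i(x)-\psi_i(y)|$ on $\Omega$; for $l<l_0$
use $\|1_\Omega-\varphi\|\leq\sum\|\psi_i\|$. By (\ref{rec:E}),
$\varphi\to1_\Omega$ in the form norm when all the $l_i$ tend to infinity.
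\end{proof}

\section{Convergence theorems}\label{conv}
\subsection{Wirings}
\begin{definition}
A \emph{wiring} of $G$ is a finite Borel measure $\pi$ on the paths
$\omega:[0,1]\to G$ with ends on $\partial G$, such that:
\begin{enumerate}
\item for some $c>0$, almost every path is $c^{-1}$-Lipschitz and satisfies
$d(\omega(s))\geq c\min(s,1-s)$;
\item the image of $\pi$ under $\omega\mapsto(\omega(0),\omega(1))$ is
$J\,\de\mu\,\de\mu$ for a bounded function $J$, called its \emph{kernel}.
\end{enumerate}
Let $\ell(\omega)$ denote length. We say that the \emph{load} of $\pi$ is at
most a function $\theta$ if, for every Borel function $\varphi\geq0$ on $G$,
\[
\int\ell(\omega)\Big(\int_\omega\varphi\,\de\ell\Big)\de\pi(\omega)
\leq\int_G\varphi\,\theta .
\]
\end{definition}
Kernels and loads add when wirings are added.

Fix $\tau_*\in(0,1/2)$ smaller than the width of a collar of $\partial M$, and
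put $\tau(k)=\tau_*k^{-1/m}$. Let $H_t$ contract each cube of $\partial M$
about its centre by the factor $1-t$.

\begin{lem}\label{conv:wirings}
\begin{enumerate}
\item If $G$ is connected, every bounded $J\geq0$ is the kernel of a wiring of
$G$ with load at most $C(G,\mu)\sup J$.
\item For $k\geq L$, $J_k$ is the kernel of a wiring of $M$ with load at most
$C\tau(k)1_{\{d\leq\tau(k)\}}$.
\item Let $k\geq L$, $\tau(k)\leq t\leq\tau_*$ and $0<t'\leq2^{-1/m}t$.
Distribute $(x,y)$ according to $J_k\,\de\mu\,\de\mu$. Then the coordinate
segments from $(H_tx,t)$ to $(H_{t'}y,t')$ have load at most $Ct$.
\end{enumerate}
In the last two statements $C$ depends only on $(M,g,\rho)$.
\end{lem}
\begin{proof}
Let $\Omega\subset\R^m$ be a convex body and $s\in[0,1]$. The map
$(x,y)\mapsto(1-s)x+sy$ sends the measure $|\Omega|^{-1}\de x\,\de y$ on
$\Omega^2$ to a measure on $\Omega$ of density at most $2^m$. To see this, fix
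the variable with the smaller coefficient. All three statements rest on this
fact.

For 2, join $x$ and $y$ in the same box by
$s\mapsto\big((1-s)x+sy,\,2\tau\min(s,1-s)\big)$, where $\tau=\tau(k)$. The
speed and the length are $O(\tau)$. The image of $\de s\,\de\pi$ under
$(s,\omega)\mapsto\omega(s)$ has density $O(1/\tau)$ and is carried by
$\{d\leq\tau\}$. So the load is $O(\tau)$ there.

In 3, the horizontal position at time $s$ is $H_{t''}((1-s')x+s'y)$, where
$s'\in[0,1]$ and $t''\in[t',t]$ do not depend on $(x,y)$. The speed is $O(t)$
and the vertical speed is comparable to $t$, so the same computation applies.

For 1, let $x,y\in\partial G$, possibly equal. Thicken an immersed arc from $x$
to $y$ into an immersion $\Phi:D\times[0,1]\to G$, where $D$ is a closed ball
of $\R^m$ and $\Phi^{-1}(\partial G)=D\times\{0,1\}$. The paths
$s\mapsto\Phi((1-s)x'+sy',s)$, with $(x',y')$ uniform in $D^2$, form a wiring
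of bounded load whose kernel is bounded below near $(x,y)$. By compactness, a
finite sum of such wirings has a kernel $J_*\geq1$. Multiply it by
$(J/J_*)(\omega(0),\omega(1))$.
\end{proof}

\subsection{Convergence to a nonlocal form with controlled volume}
Given a wiring with kernel $J$ and a measurable weight
$w:\partial G\times\partial G\to[0,2]$, let $A_w$ be the bounded operator
associated with the form
\[
E_w(f)=\iint w(x,y)J(x,y)\,(f(x)-f(y))^2\,\de\mu\,\de\mu .
\]

\begin{theo}\label{conv:main}
There is a constant $C_n$, depending only on $n\geq3$, with the following
property. Let $\pi$ be a wiring of $G$ with load at most a smooth positive
function $\theta$. Let $V\geq C_n\int_G\theta^p$ and $\varepsilon>0$. Then
there are regular conductivities $\gamma_w$ on $G$, depending continuously on
$w$ for the uniform norms, such that $\int_G\gamma_w^p=V$ and $Q_{\gamma_w}$ is
$\varepsilon$-close to $A_w$.
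\end{theo}

\begin{proof}
Let $\delta>0$ be small and $r=\delta^5$. The constants $C_n,c_n$ depend only
on $n$. The constants $C$, and the quantities $o(1)$ as $\delta\to0$, may
depend on $G,\mu,\pi,\theta$, but not on $w$ or on the test functions.

Put $\phi=\theta^{1/m}$ and $\hat g=\phi^2g$. Write $\hat B$ for the balls of
$\hat g$, and let $Z$ be a maximal $r$-separated subset of $(G,\hat g)$. Let
$\{x_i\}$ be a maximal $\delta$-separated subset of $(\partial G,g)$, with
Voronoi cells $\Omega_i$. The measure of each cell is comparable to $\delta^m$.

\medskip\noindent\emph{Step 1: choice of finitely many paths.}
Draw paths $e$ from the Poisson process of intensity $r^{-m}\ell\,\de\pi$, and
set $c_e=r^m/\ell(e)$. Let $c_{ij}$ be the sum of the $c_e$ over the paths from
$\Omega_i$ to $\Omega_j$. Its mean is
$\kappa_{ij}=\iint_{\Omega_i\times\Omega_j}J\leq C\delta^{2m}$, and its
variance is at most $Cr^m\kappa_{ij}$. There are $O(\delta^{-2m})$ pairs, so
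$\sum|c_{ij}-\kappa_{ij}|$ has mean at most $C\delta^{3m/2}$.

For $z\in Z$, let $\nu_z-1$ be the number of drawn paths that meet
$\hat B(z,100r)$. Such a path has $\hat g$-length at least $r$ inside
$\hat B(z,101r)$. So $\nu_z-1$ is a Poisson variable of mean at most
\[
r^{-m-1}\int_{\hat B(z,101r)}\phi\,\theta
=r^{-n}\Vol_{\hat g}\hat B(z,101r)\leq C_n .
\]
Its moments are thus bounded in terms of $n$ and of their order. The
probability that $\nu_z>|\log\delta|$ decays faster than any power of $\delta$.
Set
\[
\beta=\theta\sum_{z\in Z}\nu_z^{9n+1}1_{\hat B(z,6r)} .
\]
These balls overlap at most $C_n$ times. By Markov's inequality we can fix a
draw for which
\begin{equation}\label{conv:draw}
\sum_{i,j}|c_{ij}-\kappa_{ij}|\leq C\delta^{3m/2},\qquad
\max_z\nu_z\leq|\log\delta|,\qquad\int\beta^p\leq C_n\int\theta^p .
\end{equation}
In particular $\sup\beta\leq C|\log\delta|^{9n+1}$.

Discard the paths from $\Omega_i$ to $\Omega_j$ when
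$\dist(x_i,x_j)\leq\sqrt\delta$. For a remaining path $e$, the letters $i,j$
will denote its end cells, and $w_e$ the mean of $w$ on
$\Omega_i\times\Omega_j$ for the measure $J\,\de\mu\,\de\mu$. For
$\xi=\sum\xi_i1_{\Omega_i}$ put $D_w(\xi)=\sum_ew_ec_e(\xi_i-\xi_j)^2$. As $J$
is bounded, the discarded pairs contribute at most $C\delta^{m/2}\|\xi\|^2$ to
$E_w(\xi)$. Since $\max\xi_i^2\leq C\delta^{-m}\|\xi\|^2$, we get from
(\ref{conv:draw})
\begin{equation}\label{conv:disc}
|D_w(\xi)-E_w(\xi)|\leq C\delta^{m/2}\|\xi\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: separation of the paths.}
In this step distances are those of $\hat g$. Restrict each path $e$ to the
largest interval around $1/2$ on which $d\geq3\delta/2$. Among the balls
$\hat B(z,r)$, $z\in Z$, that meet this subpath, take a shortest chain of
successively intersecting balls joining its ends. Their centres
$z_0,\dots,z_q$ are distinct. The path has $g$-length at least $r/(2\phi(z_l))$
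in $\hat B(z_l,2r)$, so
\begin{equation}\label{conv:length}
\sum_l\phi(z_l)^{-1}\leq C_n\,\ell(e)/r .
\end{equation}

For each path and each centre $z$ of its chain we choose a vertex in
$\hat B(z,r)$, one vertex at a time. Suppose that $h-1$ vertices already lie in
$\hat B(z,20r)$. In normal coordinates at $z$, the subsets of at most three of
them span at most $h^3$ affine subspaces. These are proper subspaces, because
$n\geq3$. Comparing volumes, we can place the new vertex at distance at least
$c_nrh^{-3}$ from all of them. Each path contributes at most $C_n$ of the $h$
vertices. Hence $h\leq C_n\nu_{z'}$ for every $z'\in Z$ within $50r$ of $z$.

Join the consecutive vertices of each path by geodesic segments, of length at
most $4r$, and call the result the \emph{wire} $e$. For a segment $s$, let
$10\varrho_s$ be the minimum of $r$ and of the distance from $s$ to the other
wires. We claim that
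\begin{equation}\label{conv:radius}
\varrho_s\geq c_nr\,\nu_z^{-9}\qquad\text{for every }z\in Z\text{ within }20r
\text{ of }s.
\end{equation}
At this scale geodesics are straight, and changes of normal coordinates are
isometries, up to errors $O(r^2)$. These errors are negligible because
$\nu_z\leq|\log\delta|$. Suppose that a segment of another wire comes within
$r$ of $s$. The four ends are within $9r$ of one another. Taking them in the
order in which they were chosen, we see that they span a tetrahedron of volume
at least $c_nr^3\nu_z^{-9}$. That volume is at most the product of the lengths
of the two segments and of their distance. This proves (\ref{conv:radius}).

\medskip\noindent\emph{Step 3: conductivity of the wires.}
Let $\chi_s$ be a smooth function with values in $[0,1]$, equal to $1$ on the
$\varrho_s$-neighbourhood of $s$ for $\hat g$ and supported in its
$2\varrho_s$-neighbourhood. Let $z(s)\in Z$ be the centre attached to the first
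vertex of $s$, and put
\[
\gamma_e^0=\theta\sum_{s\subset e}\nu_{z(s)}^{9n}\chi_s .
\]
The \emph{tube} of $e$ is the union of the $3\varrho_s$-neighbourhoods of its
segments. Distinct wires have disjoint tubes.

Around each vertex $v$ take the $\hat g$-ball whose radius is half the smallest
adjacent $\varrho_s$. Let $\bar u_v$ be the mean of a function $u$ on this
ball. If $s=[v,v']$, the two balls lie in a subset of $\{\chi_s=1\}$ that is
convex in normal coordinates and has diameter at most $6r$. The Poincaré
constant of a convex set is bounded by its diameter. With (\ref{conv:radius})
and the identity $|\de u|_{\hat g}^2\de v_{\hat g}=\theta\phi^{-1}|\de u|^2\de
v_g$, this gives
\[
(\bar u_v-\bar u_{v'})^2\leq\frac{C_nr^{2-n}}{\phi(z(s))}
\int\theta\,\nu_{z(s)}^{9n}\chi_s|\de u|^2 .
\]
By the Cauchy--Schwarz inequality and (\ref{conv:length}), the first and last
vertices of $e$ satisfy
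\begin{equation}\label{conv:cap}
c_e(\bar u_{\rm first}-\bar u_{\rm last})^2\leq C_n\int\gamma_e^0|\de u|^2 .
\end{equation}

Let $Y=\{d\leq2\delta\}$ and $Y_i=Y\cap B(x_i,R\delta)$. By the first condition
on a wiring, we can choose $R$ independent of $\delta$ so that the tube of $e$
meets $Y$ only in $Y_i\cup Y_j$, and so that its first and last balls lie in
$Y_i$ and $Y_j$. The tube is contained in $\{d>\delta\}$, and $Y_i$, $Y_j$ are
at positive distance. By (\ref{conv:cap}), we can multiply $\gamma_e^0$ by a
positive factor at most $C_n$ to obtain $\gamma_e$ with
\begin{equation}\label{conv:tune}
\inf\Big\{\int\gamma_e|\de u|^2:\ u\in\Lip(G),\ u_{|Y_i}=0,\ u_{|Y_j}=1\Big\}
=c_e .
\end{equation}
Then $\sum_e\gamma_e\leq C_n\beta$. We first study the singular conductivity
\[
\gamma_w^*=\gamma_*+\sum_ew_e\gamma_e,\qquad
\gamma_*=1_{\{d\leq\delta\}}+\delta^{-1/4}1_{\{\delta<d\leq2\delta\}} .
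\]
Since $p\leq3$, we have $\int\gamma_*^p=o(1)$. Hence
$\int(\gamma_w^*)^p\leq C_n\int\theta^p$.

Choose cut-off functions $\psi_i$, equal to $1$ on $Y_i$, supported in
$B(x_i,2R\delta)\cap\{d\leq3\delta\}$, with $|\de\psi_i|\leq C/\delta$. The two
functions $\psi_i,\psi_j$ attached to a wire have disjoint supports.

\medskip\noindent\emph{Step 4: lower bound.}
Let $u\in\Lip(G)$ have trace $f$ and energy $\mathcal E=\int\gamma_w^*|\de
u|^2$. Let $\xi_i$ be the mean of $u$ on $\Omega_i\times[\delta,2\delta]$.
Extend $u_{|Y}$ to a function $\tilde u$ on $\{d\leq3\delta\}$ by reflection
across $\{d=2\delta\}$, and put $v_i=\psi_i(\tilde u-\xi_i)$. The trace and
Poincaré inequalities at scale $\delta$ give
\[
\|f-\xi\|^2\leq C\delta\,\mathcal E,\qquad
\sum_i\int_{\{d>\delta\}}|\de v_i|^2\leq C\int_{\{\delta<d<2\delta\}}|\de u|^2
\leq C\delta^{1/4}\mathcal E .
\]
For a wire $e$, the function $u-v_i-v_j$ equals $\xi_i$ on $Y_i$ and $\xi_j$ on
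$Y_j$. By (\ref{conv:tune}),
$c_e(\xi_i-\xi_j)^2\leq\int\gamma_e|\de(u-v_i-v_j)|^2$. Summing over the wires,
\[
D_w(\xi)^{1/2}\leq\mathcal E^{1/2}+C(\delta^{1/4}\sup\beta)^{1/2}
\mathcal E^{1/2}=(1+o(1))\,\mathcal E^{1/2}.
\]
Now use (\ref{conv:disc}) and the bound $E_w\leq C\|\cdot\|^2$. We obtain
$E_w(f)\leq(1+o(1))\mathcal E+o(1)\|f\|^2$, and therefore
$\mathcal E\geq E_w(f)-o(1)\|f\|^2$.

\medskip\noindent\emph{Step 5: upper bound.}
Let $\|f\|_{\Lip}=1$, let $\tilde f$ be an extension with $\|\tilde
f\|_{\Lip}\leq C$, and put $\xi_i=f(x_i)$. For each wire fix a function $u_e$
admissible in (\ref{conv:tune}), with energy at most $(1+\delta)c_e$. Fix also
a cut-off $\zeta_e$, supported in the tube and equal to $1$ on the support of
$\gamma_e$. Set
\[
u=\tilde f+\sum_e\zeta_e\big(\xi_i+(\xi_j-\xi_i)u_e+\psi_i(\tilde f-\xi_i)
+\psi_j(\tilde f-\xi_j)-\tilde f\big).
\]
Then $u=\tilde f$ on $Y$, so $\int\gamma_*|\de u|^2\leq C\delta^{3/4}$. The
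functions $\psi_i(\tilde f-\xi_i)$ have gradient at most $C$ and are supported
in $\{d\leq3\delta\}$. As the tubes are disjoint,
\[
\Big(\sum_ew_e\int\gamma_e|\de u|^2\Big)^{1/2}\leq
\big((1+\delta)D_w(\xi)\big)^{1/2}+C(\delta\sup\beta)^{1/2}.
\]
Since $\|f-\xi\|\leq C\delta$, (\ref{conv:disc}) gives
$\int\gamma_w^*|\de u|^2\leq E_w(f)+o(1)$.

\medskip\noindent\emph{Step 6: smoothing and volume.}
Fix $\delta$ so that the errors in Steps 4 and 5 are less than $\varepsilon/2$.
The supports of the $\gamma_e$ are finitely many disjoint compact sets, each of
small volume, so they do not cover a fixed interior ball. Hence all the
$\gamma_w^*$ vanish on some smaller ball. Cutting off there, we may assume that
the test functions of Step~5 vanish on a fixed interior ball $B_0$. Their
Lipschitz constants are bounded independently of $f$ and $w$.

Take a regular $\gamma_0\geq\gamma_*$ close to $\gamma_*$ in $L^p$, and a
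nonzero smooth function $\chi\geq0$ supported in $B_0$. Put
\[
\gamma_w=\gamma_0+\sum_ew_e\gamma_e+t(w)\chi .
\]
If the constant in the statement is large enough, a unique $t(w)>0$ gives
$\int\gamma_w^p=V$, and it depends continuously on $w$. The lower bound
persists because $\gamma_w\geq\gamma_w^*$. The upper bound is not affected by
$\chi$, and it changes by less than $\varepsilon/2$ if $\gamma_0$ is close
enough to $\gamma_*$.
\end{proof}

\subsection{Perturbation by finitely many thin wires}
The next result will allow us to increase the volume without moving the
eigenvalues. Let $u_f$ denote the harmonic extension of $f$ to $(M,g)$. Fix
finitely many pairs $(x_e,y_e)$ of interior points, at least one pair, all the
points being distinct. Consider the forms
\begin{equation}\label{conv:q}
q(f)=\int_M\varphi|\de u_f|^2+\sum_ec_e\big(u_f(x_e)-u_f(y_e)\big)^2,
\end{equation}
where $c_e\geq0$, and $\varphi$ is smooth, of any sign, with compact support in
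the interior. By interior elliptic estimates, they are bounded on $L^2(\mu)$.

\begin{theo}\label{conv:thin}
Suppose that $\varphi$ and the $c_e$ depend affinely on a point $X$ of a
simplex, and let $q_X$ be the corresponding form. Let $V>\Vol(M,g)$. For small
$t>0$ there are regular conductivities $\gamma_{X,t}$, continuous in $X$, with
$\int\gamma_{X,t}^p=V$ and
\[
|Q_{\gamma_{X,t}}(f)-Q_1(f)-t\,q_X(f)|\leq o(t)\|f\|^2,
\]
uniformly in $X$ and $f$.
\end{theo}
\begin{proof}
Since $n\geq3$, we can join $x_e$ to $y_e$ by disjoint embedded interior arcs,
of lengths $\ell_e$. Extend them slightly and use Fermi coordinates along them.
Let $D_r$ be the ball of radius $r$ in $\R^m$, where the small number $r$ is
defined by $t=r^m|\log r|$. Let $W$ be the union of the cylinders
$D_{2r}\times[0,\ell_e]$. Consider the conductivity equal to $1+t\varphi$
outside $W$, to $tc_e\ell_e/|D_r|$ in each core $D_r\times[0,\ell_e]$, and to
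$0$ in the rest of $W$. Its volume tends to $\Vol(M,g)$. Let $\|f\|=1$ and
$u=u_f$.

For the upper bound, make $u$ equal to $u(x_e)$ on $B(x_e,3r)$ and to $u(y_e)$
on $B(y_e,3r)$, at an energy cost $O(r^n)$. Replace it in each core by the
affine interpolation of these two values, and complete it to a Lipschitz
function in $W$. The resulting energy is at most $Q_1(f)+tq_X(f)+O(r^n+tr)$.

For the lower bound, consider $u+\zeta$ with $\zeta\in H_0^1(M)$, and put
$\Xi^2=\int_{M\setminus W}|\de\zeta|^2$. The closed form $*\de u$ has degree
$n-1\geq2$. By the homotopy formula, it has near the arcs a primitive $\alpha$
bounded by a constant times the distance to the extended arcs. Let $\chi$ be a
cut-off equal to $1$ on $W$ and supported within distance $r$ of $W$, with
$|\de\chi|\leq C/r$. The form $*\de u-\de(\chi\alpha)$ is closed and vanishes
on $W$. Therefore
\[
\Big|\int_{M\setminus W}\langle\de u,\de\zeta\rangle\Big|
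=\Big|\int_{M\setminus W}\de\zeta\wedge\de(\chi\alpha)\Big|\leq Cr^{m/2}\Xi .
\]
Next apply the trace embedding of $H^1$ into $L^{2m/(n-2)}$ on the complement
of cylinders of a fixed radius. It shows that the means of $\zeta$ on the end
discs of the cores are $O(r^{1-n/2}\Xi)$. The energy in a core is at least
$(1-Cr)tc_e$ times the squared difference of the means of $u+\zeta$ on its two
end discs. So the total energy is at least
\[
Q_1(f)+tq_X(f)-C(r^m+tr)-C(r^{m/2}+tr^{1-n/2})\Xi+\tfrac12\Xi^2 .
\]
Minimizing over $\Xi$ leaves an error $O(r^m+tr+t^2r^{2-n})=o(t)$.

Finally, proceed as in Step~6 above. Replace the indicator functions of
$M\setminus W$ and of the cores by larger smooth functions, close to them in
$L^p$, so that the conductivity becomes regular. Then add the missing volume
inside one of the sets $B(x_e,3r)\setminus W$, where the test functions are
constant.
\end{proof}

\section{Prescription of the spectrum}\label{presc}
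In this section $\mu=\rho\,\de v_g$, and $C$ depends only on $(M,g,\rho)$.

\subsection{Stability of multiplicities}
We use Colin de Verdière's argument in the following form. Let
$F\subset L^2(\mu)$ be a space of dimension $N$ orthogonal to the constants,
with orthogonal projection $P$. We identify quadratic forms on $F$ with
elements of $\Sym(F)$. Let $\mathcal X$ be a compact convex neighbourhood of
$0$ in $\Sym(F)$, and let $(\gamma_X)_{X\in\mathcal X}$ be a continuous family
of regular conductivities on $M$ with $\sigma_N<\sigma_{N+1}$. Let $\Pi$ be the
spectral projection of $\Lambda_{\gamma_X}$ for $\sigma_1,\dots,\sigma_N$, and
suppose that $\|\Pi-P\|<1$. Then $U=\Pi(P\Pi P)^{-1/2}$ is an isometry from $F$
onto the range of $\Pi$. The operator
\[
\Psi(X)=U^*\Lambda_{\gamma_X}U\in\Sym(F)
\]
depends continuously on $X$ and has eigenvalues $\sigma_1,\dots,\sigma_N$.

\begin{lem}\label{presc:fix}
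Let $\Psi_0\in\Sym(F)$ and $t>0$. If $X-(\Psi(X)-\Psi_0)/t\in\mathcal X$ for
all $X\in\mathcal X$, then $\Psi(X)=\Psi_0$ for some $X$.
\end{lem}
This is Brouwer's fixed point theorem.

\subsection{Finitely many eigenvalues and the volume}
\begin{proof}[Proof of Theorem~\ref{intro:th1}]
Let $\mathcal V$ be the set of volumes of the regular conductivities with
$\sigma_k=a_k$ for $k\leq N$, and let $V_*(a)=\inf\mathcal V$. We show that
$\mathcal V$ contains every $V\geq C\cS(a)$, and then that it is a half-line.
The lower bound on $V_*(a)$ follows from Theorem~\ref{intro:th2}, since
$\sigma_k\geq a_N$ for $k>N$.

\medskip\noindent\emph{Step 1: the model and its load.}
Put $a_0=0$ and, in this proof, $a_k=2a_N$ for $k>N$. This multiplies $\cS(a)$
by at most $2^p$. The operator
\[
A=\sum_{k=0}^N(a_{k+1}-a_k)(I-P_k)
\]
satisfies $Ah_k=a_kh_k$ for all $k$. By (\ref{rec:var}), its form has the
kernel $J=\frac12\sum(a_{k+1}-a_k)J_k$, and $J\geq a_1/(2\mu(\partial M))$.

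Wire the terms $k<L$ by Lemma~\ref{conv:wirings}(1), and the others by
Lemma~\ref{conv:wirings}(2). Grouping the indices $2^i\leq k<2^{i+1}$, we bound
the load by
\[
\theta_0=Ca_L+C\sum_{i\geq0}b_i1_{\{d\leq\tau(2^i)\}},\qquad
b_i=2^{-i/m}a_{2^{i+1}} .
\]
Young's convolution inequality and the identity $(p+1)/m=p-1$ give
\[
\sum_{j\geq0}2^{-j/m}\Big(\sum_{i\leq j}b_i\Big)^p\leq C\sum_i2^{-i/m}b_i^p
=C\sum_i2^{i(1-p)}a_{2^{i+1}}^p\leq C\cS(a).
\]
Hence there is a smooth $\theta\geq\theta_0$ with $\int\theta^p\leq C\cS(a)$.

\medskip\noindent\emph{Step 2: exact eigenvalues.}
Let $F$ be the span of $h_1,\dots,h_N$, and extend each $X\in\Sym(F)$ by zero
to an operator with kernel $X(x,y)$. Choose a closed ball $\mathcal X$ about
$0$ on which $\|X\|\leq a_1/2$ and $|X(x,y)|\leq2J(x,y)$. Since $X1=0$, we have
$A+X=A_w$ for the weight $w=1-X(x,y)/(2J(x,y))$.

Let $V\geq C\cS(a)$. Theorem~\ref{conv:main} provides a continuous family
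$\gamma_X$ of volume $V$, with $Q_{\gamma_X}$ $\varepsilon$-close to $A+X$. Let
$\varepsilon\to0$; the limits below are uniform in $X$.

The spectrum of $A+X$ consists of $0$, of $N$ eigenvalues in
$[a_1/2,3a_N/2]$, and of $2a_N$. The eigenvalues $\sigma_k$, $k\leq N+1$,
converge to those of $A+X$. This follows from (\ref{rec:minmax}) and
(\ref{rec:close}), using fixed Lipschitz approximations of $h_0,\dots,h_{N+1}$
for the upper bounds. As $\Pi$ annihilates the constants,
\begin{align*}
\tr((A+X)P)+\frac{a_N}2\tr((I-P)\Pi)&\leq\tr((A+X)\Pi)\\
&\leq\sum_{k=1}^N\sigma_k+N\varepsilon=\tr((A+X)P)+o(1).
\end{align*}
So $\Pi\to P$. By (\ref{rec:close}),
$\Psi(X)\geq U^*(A+X)U-\varepsilon=A_{|F}+X+o(1)$. The traces of the two sides
differ by $o(1)$, so $\Psi(X)=A_{|F}+X+o(1)$. For small $\varepsilon$,
Lemma~\ref{presc:fix} with $t=1$ gives $X$ such that $\Psi(X)=A_{|F}$. Thus
$V\in\mathcal V$.

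\medskip\noindent\emph{Step 3: $\mathcal V$ is a half-line.}
Let $V>V_0\in\mathcal V$. We may take as reference metric $g$ one that realizes
$V_0$. Increase $N$ until $\sigma_N<\sigma_{N+1}$. Let $F$ be spanned by the
eigenfunctions for $\sigma_1,\dots,\sigma_N$, and let $u_1,\dots,u_N$ be their
harmonic extensions.

The restrictions to $F$ of the forms (\ref{conv:q}), with arbitrary interior
points, make up a convex cone. We claim that it is all of $\Sym(F)$. If not, it
lies in a half-space, so there is a nonzero symmetric matrix $(z_{kl})$ such
that, in the interior,
\[
\sum z_{kl}\langle\de u_k,\de u_l\rangle=0,\qquad
\sum z_{kl}\big(u_k(x)-u_k(y)\big)\big(u_l(x)-u_l(y)\big)\geq0 .
\]
By the first relation, the second sum is harmonic in $x$. It vanishes at $x=y$,
hence everywhere by the maximum principle. Differentiating in $x$ and in $y$
gives $\sum z_{kl}\,\de u_k(x)\otimes\de u_l(y)=0$. This is impossible, since
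the $\de u_k$ are linearly independent.

Choose a simplex $\mathcal X\subset\Sym(F)$ with $0$ in its interior, and write
each vertex in the form (\ref{conv:q}). After a small motion of the vertices,
all the points involved are distinct. Affine interpolation gives forms $q_X$
whose restriction to $F$ is $X$. Theorem~\ref{conv:thin} provides
conductivities of volume $V$ with
$\Lambda_{\gamma_{X,t}}=\Lambda_1+tq_X+o(t)$, the error being in operator norm.

Thus $\Pi=P+O(t)$, whence $U=I+O(t)$ and $PU=(P\Pi P)^{1/2}=I+O(t^2)$ on $F$.
Applying $P$ to the identity $U\Psi(X)=\Lambda_{\gamma_{X,t}}U$ gives
$\Psi(X)=\Lambda_{1|F}+tX+o(t)$. By Lemma~\ref{presc:fix}, $V\in\mathcal V$.
\end{proof}

\subsection{The whole spectrum}
We now build the metric in layers that accumulate at the boundary. Each layer
corrects exactly the error left by the preceding ones, and makes a smaller
error of its own.

\begin{proof}[Proof of Theorem~\ref{intro:th3}]
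The condition is necessary by Theorem~\ref{bound:th} below. Suppose that
$\cS(a)<\infty$. By monotonicity $a_k=O(k^{2/n})$. Define $A$ by $Ah_k=a_kh_k$,
with $a_0=0$, and let $E$ be its form. We shall construct $\gamma$ such that
\begin{equation}\label{presc:goal}
Q_\gamma(f)=E(f)\qquad\text{for all }f\in\Lip(\partial M).
\end{equation}
By Lemma~\ref{rec:core}, this implies $\sigma_k(\gamma,\mu)=a_k$ for all $k$.

\medskip\noindent\emph{Step 1: the intermediate operators.}
Set $N_0=L$, $\alpha_0=a_L$ and, for $j\geq1$,
\[
\alpha_j=2a_{2N_{j-1}},\qquad N_j=\max\{k:a_k<\alpha_j\}.
\]
Then $N_j\geq2N_{j-1}$, $\alpha_j\geq2\alpha_{j-1}$ and
$a_{N_j}\leq\alpha_j\leq a_{N_j+1}$. Let $\eta_j>0$ be a sequence tending to
$0$, to be chosen in Step~2. Define $\lambda_j(0)=0$ and, for $a>0$,
\[
\frac1{\lambda_j(a)}=\frac1{\min(a,\alpha_j)}-\frac1{\alpha_{j+1}}+\eta_j .
\]
The function $\lambda_j$ is nondecreasing, $\lambda_j(a)\leq2\min(a,\alpha_j)$,
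and $\lambda_j(a)\to a$ as $j\to\infty$. Put $A_j=\lambda_j(A)$ and
$K_j=\lambda_j(\alpha_j)=\|A_j\|$. For $j\geq1$ define $s_j\geq0$ by
\begin{equation}\label{presc:s}
s_j^2=(1-\lambda_j/K_j)(1+\lambda_{j-1}/K_j).
\end{equation}
On $[\alpha_{j-1},\infty)$ the second factor is constant. So $s_j$ is
nonincreasing there, and it vanishes on $[\alpha_j,\infty)$. For
$0<a\leq\alpha_{j-1}$ put $x=1/a-1/\alpha_j$. Then $1/\lambda_j=x+1/K_j$ and
$1/\lambda_{j-1}=x+\eta_{j-1}$, so
\[
0<1-s_j(a)^2=\frac{\eta_{j-1}}{(1+K_jx)(x+\eta_{j-1})}
\leq2\alpha_{j-1}\eta_{j-1}.
\]
Thus $s_j$ is nonincreasing on $[0,\infty)$, with $s_j(0)=1$, and
\[
T_j=s_j(A)=\sum_{k=0}^{N_j}\big(s_j(a_k)-s_j(a_{k+1})\big)P_k
\]
is a convex combination of the $P_k$. The coefficient of $P_0$ is positive, so
the kernel $T_j(x,y)$ has a positive lower bound. The coefficients with
$k<N_{j-1}$ add up to at most $2\alpha_{j-1}\eta_{j-1}$.

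\medskip\noindent\emph{Step 2: the layers.}
Let $\Gamma$ be a finite union of disjoint smooth arcs such that $\partial
M\cup\Gamma$ is connected. We take $\Gamma=\emptyset$ if $\partial M$ is
connected. We require the arcs to end on faces of the cubes, and to meet the
collar $\{d\leq\tau_*\}$ only along the normal segments at their ends.

Let $t_j=\tau(N_j)$. Obtain $M_j$ from $\{d\geq t_j\}$ by removing a thin
tubular neighbourhood of $\Gamma$ and rounding the corners. We take the removed
part disjoint from $H_{t_j}(\partial M)\times[0,\tau_*]$ and of volume at most
$t_j$. We also arrange that $M_{j-1}$ lies in the interior of $M_j$, and that
the $M_j$ exhaust $M\setminus(\partial M\cup\Gamma)$. Put $\Sigma_j=\partial
M_j$. The domains $G_0=M_0$ and $G_j=\overline{M_j\setminus M_{j-1}}$ are
connected, and $G_0$ does not depend on the sequence $a$.

Choose a small nonempty open set $D_j\subset\partial M$. Define
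$\iota_j(x)=(H_{t_j}x,t_j)\in\Sigma_j$ for $x\notin D_j$. On $D_j$, let
$\iota_j$ be an isomorphism of measure spaces onto the rest of $\Sigma_j$,
sending $\mu$ to a constant multiple of the area. Then $\iota_{j*}\mu$ is a
boundary measure on $\Sigma_j$. We use $\iota_j$ to identify its $L^2$ space
with $L^2(\mu)$.

For $j\geq1$ we wire $G_j$, from $\Sigma_{j-1}$ to $\Sigma_j$, with the kernel
$K_jT_j(x,y)$. The terms $k\geq N_{j-1}$, restricted to $x\notin D_{j-1}$ and
$y\notin D_j$, are wired by the segments of Lemma~\ref{conv:wirings}(3). These
lie in $G_j$ and have load at most $C\alpha_jt_{j-1}$. With respect to area,
the remaining kernel is at most
\[
C_j\big(\eta_{j-1}+\mu(D_{j-1})+\mu(D_j)\big),
\]
where $C_j$ does not depend on the numbers $\eta_i$ or the sets $D_i$. We wire
it by Lemma~\ref{conv:wirings}(1). Fix all the $\eta_j$ and $D_j$ so small that
this part has load at most $\alpha_jt_{j-1}$, and that $\alpha_j\mu(D_j)\to0$.
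The total load is then at most the constant $\theta_j=C\alpha_jt_{j-1}$, and
\[
\int_{G_j}\theta_j^p\leq C\alpha_j^pt_{j-1}^{p+1}
\leq Ca_{2N_{j-1}}^pN_{j-1}^{1-p}
\leq C\sum_{2N_{j-1}\leq k<4N_{j-1}}\Big(\frac{a_k}k\Big)^p .
\]
These ranges of $k$ are disjoint.

The form of $A_0=\sum_{k<L}(\lambda_0(a_{k+1})-\lambda_0(a_k))(I-P_k)$ has a
kernel at most $Ca_L$. We wire it in $G_0$ by Lemma~\ref{conv:wirings}(1), with
load at most $\theta_0=Ca_L$. Given $V\geq C\cS(a)$, we can therefore write
$V=\sum_{j\geq0}V_j$ with $V_j\geq C_n\int_{G_j}\theta_j^p$.

\medskip\noindent\emph{Step 3: correction of the error.}
Fix $j\geq1$ and write $K=K_j$. Suppose that $M_{j-1}$ carries a regular
conductivity whose form $Q^{j-1}$, with operator $\Lambda$, is
$\varepsilon_{j-1}$-close to $A_{j-1}$. Let $R$ and $R_0$ be the compressions
of $K(K+\Lambda)^{-1}$ and $K(K+A_{j-1})^{-1}$ to the range of $P_{N_j}$. Both
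are positive definite and fix the constants. Set
\[
T=R^{-1/2}R_0^{1/2}T_j,\qquad\text{so that}\qquad
T^*RT=T_jR_0T_j,\quad T1=T^*1=1 .
\]
By Lemma~\ref{rec:res}, the kernel of $T$ tends uniformly to that of $T_j$ as
$\varepsilon_{j-1}\to0$. So we can fix in advance a sequence
$\varepsilon_j\to0$ that guarantees $w=T(x,y)/T_j(x,y)\in[0,2]$ at every stage.

For $v$ on $\Sigma_{j-1}$ and $f$ on $\Sigma_j$, the wiring of $G_j$ with this
weight has the form
\[
E_w(v,f)=K\big(\|v\|^2+\|f\|^2-2\langle v,Tf\rangle\big).
\]
The function $v=K(K+\Lambda)^{-1}Tf$ minimizes $Q^{j-1}(v)+E_w(v,f)$. By
(\ref{presc:s}),
\begin{equation}\label{presc:exact}
\min_v\big(Q^{j-1}(v)+E_w(v,f)\big)=K\|f\|^2-K\langle RTf,Tf\rangle
=\langle A_jf,f\rangle .
\end{equation}

\medskip\noindent\emph{Step 4: induction.}
Theorem~\ref{conv:main} gives a regular conductivity on $M_0$, of volume $V_0$,
whose form is $\varepsilon_0$-close to $A_0$. Suppose that the conductivity has
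been built on $M_{j-1}$ as in Step~3. Apply Theorem~\ref{conv:main} in $G_j$
with the weight $w$, the volume $V_j$ and a small accuracy $\varepsilon'$, and
call $Q'$ the resulting form. Both conductivities equal $1$ near
$\Sigma_{j-1}$, so they glue to a regular conductivity on $M_j$. Its form is
\[
Q^j(f)=\inf_{v\in\Lip(\Sigma_{j-1})}\big(Q^{j-1}(v)+Q'(v,f)\big).
\]
Since $\|v\|^2\leq2\|f\|^2+2E_w(v,f)/K$, formulas (\ref{rec:close}) and
(\ref{presc:exact}) give
$Q^j(f)\geq\langle A_jf,f\rangle-5\varepsilon'\|f\|^2$.

The minimizer in (\ref{presc:exact}) is given by a linear map of finite rank.
Approximating this map, we find Lipschitz functions $v_f$ that attain the
minimum up to $\frac12\varepsilon_j\|f\|_{\Lip}^2$, with
$\|v_f\|_{\Lip}\leq C'\|f\|_{\Lip}$ and $C'$ independent of $\varepsilon'$. So
$Q^j$ is $\varepsilon_j$-close to $A_j$ once $\varepsilon'$ is small enough.

The induction produces a function $\gamma$, smooth and positive on
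$M\setminus(\partial M\cup\Gamma)$, with $\int\gamma^p=V$.

\medskip\noindent\emph{Step 5: the limit.}
Let $u\in\Lip(M)$ have trace $f$, and let $f_j=u\circ\iota_j$ represent its
restriction to $\Sigma_j$. Then $\|f_j-f\|^2=O(t_j^2+\mu(D_j))$. Since
$\alpha_j=O(N_j^{2/n})$ and $t_j^2=O(N_j^{-2/m})$, we have
$\|A_j\|\,\|f_j-f\|^2\to0$. Moreover $\langle A_jf,f\rangle\to E(f)$, by
dominated convergence and Lemma~\ref{rec:core}. Hence $Q^j(f_j)\to E(f)$.

As $\int_M\gamma|\de u|^2\geq Q^j(f_j)$ and $u$ is arbitrary, we get
$Q_\gamma(f)\geq E(f)$. Modifying $u$ inside $M_j$ only, we also get
\[
Q_\gamma(f)\leq Q^j(f_j)+\int_{M\setminus M_j}\gamma|\de u|^2\longrightarrow
E(f).
\]
This proves (\ref{presc:goal}).
\end{proof}

\section{Bounds on the eigenvalues in terms of the volume}\label{bound}
Theorem~\ref{intro:th2} is the smooth case of the following statement.

\begin{theo}\label{bound:th}
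There is $C=C(M,g)$ such that, for every $0\leq\gamma\in L^p(M)$ and every
boundary measure $\mu$,
\[
\sum_{k\geq1}\Big(\frac{\sigma_k(\gamma,\mu)\,\mu(\partial M)}k\Big)^p
\leq C\int_M\gamma^p .
\]
\end{theo}

As in \cite{ceg11} and \cite{ha11}, the test functions come from a
decomposition due to A.~Grigor'yan, Y.~Netrusov and S.-T.~Yau. The gain over
(\ref{intro:has}) comes from the fact that all the annuli meet the boundary.

\begin{theo}[{\cite[Theorem~1.1]{gny04}}]\label{bound:gny}
Consider a compact metric space in which every ball can be covered by $\kappa$
balls of half its radius, and a nonatomic Borel probability measure $\mu$ on
it. For each $k$ there are $k$ annuli $\{r_i\leq\dist(x_i,\cdot)<R_i\}$, each
of measure at least $c(\kappa)/k$, whose doubles
$\{r_i/2\leq\dist(x_i,\cdot)<2R_i\}$ are disjoint.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{bound:th}]
The constants below depend only on $(M,g)$. Normalize $\mu(\partial M)=1$. Let
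$\mathcal M\gamma$ be the Hardy--Littlewood maximal function of $\gamma$, and
set
\[
\Phi=d^{\,n-2}\mathcal M\gamma,\qquad\de\nu=d^{-n}\de v_g .
\]
Since $(n-2)p=n$, the maximal theorem gives
$\int\Phi^p\de\nu=\int(\mathcal M\gamma)^p\leq C\int\gamma^p$.

Fix $k$ with $\sigma_k>0$, and take $2k$ annuli in $(M,g)$ by
Theorem~\ref{bound:gny}. Let $u_i$ be the product of two cut-offs, piecewise
affine in $\dist(x_i,\cdot)$. The inner one rises from $0$ to $1$ between
$r_i/2$ and $r_i$. The outer one falls from $1$ to $0$ between $R_i$ and
$2R_i$. We omit the inner one if $B(x_i,r_i)$ does not meet $\partial M$, and
the outer one if $B(x_i,2R_i)=M$. In all cases, $\de u_i$ and the trace of
$u_i$ vanish almost everywhere outside the doubled annulus, and
$\|u_i\|^2\geq c/k$.

By (\ref{rec:minmax}), at most $k$ of the $u_i$ have a Rayleigh quotient less
than $\sigma_k$. So we find $k$ disjoint shells
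$W=\{s\leq\dist(x_i,\cdot)<2s\}$, each carrying one of the cut-offs, with
\[
s^{-2}\int_W\gamma\geq c\,\sigma_k/k .
\]
By our rules of omission, $d(x_i)\leq2s$, and some point of $M$ is at distance
at least $2s$ from $x_i$. Since $M$ is connected, $W$ contains a ball of radius
$s/2$. Since the boundary is smooth, this ball contains a set $W'$ of volume at
least $cs^n$ on which $cs\leq d\leq4s$. Thus $\nu(W')\geq c$. On $W'$ we have
$\mathcal M\gamma\geq cs^{-n}\int_W\gamma$, and hence $\Phi\geq c\sigma_k/k$.
The sets $W'$ are disjoint, so
\[
k\leq C\,\nu\{\Phi\geq c\,\sigma_k/k\}.
\]

Let $\lambda>0$. Every $k$ with $\sigma_k/k>\lambda$ is at most
$C\nu\{\Phi>c\lambda\}$, so the number of such $k$ obeys the same bound.
Integrating against $p\lambda^{p-1}\de\lambda$ gives
\[
\sum_{k\geq1}(\sigma_k/k)^p\leq C\int\Phi^p\,\de\nu\leq C\int_M\gamma^p .
\qedhere
\]
\end{proof}

\begin{thebibliography}{BGPW14}
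\bibitem[BGPW14]{bgpw14} A. Bendikov, A. Grigor'yan, C. Pittet and W. Woess,
Isotropic Markov semigroups on ultra-metric spaces, \emph{Russian Math.
Surveys} 69 (2014).
\bibitem[CS02]{cs02} M. Camar-Eddine and P. Seppecher, Closure of the set of
diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models
Methods Appl. Sci.} 12 (2002).
\bibitem[CEG11]{ceg11} B. Colbois, A. El Soufi and A. Girouard, Isoperimetric
control of the Steklov spectrum, \emph{J. Funct. Anal.} 261 (2011).
\bibitem[CEG19]{ceg19} B. Colbois, A. El Soufi and A. Girouard, Compact
manifolds with fixed boundary and large Steklov eigenvalues, \emph{Proc. Amer.
Math. Soc.} 147 (2019); arXiv:1701.04125.
\bibitem[CdV87]{cdv87} Y. Colin de Verdière, Construction de laplaciens dont
une partie finie du spectre est donnée, \emph{Ann. Sci. École Norm. Sup.} 20
(1987).
\bibitem[CdV88]{cdv88} Y. Colin de Verdière, Sur une hypothèse de
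transversalité d'Arnold, \emph{Comment. Math. Helv.} 63 (1988).
\bibitem[CPV26]{cpv26} T. Cruz, L. F. Pessoa and E. Véras, Conformal geometry
and spectral bounds on manifolds with boundary, arXiv:2601.20127.
\bibitem[DS91]{ds91} P. Diaconis and D. Stroock, Geometric bounds for
eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem[GNY04]{gny04} A. Grigor'yan, Y. Netrusov and S.-T. Yau, Eigenvalues of
elliptic operators and geometric applications, \emph{Surveys in Differential
Geometry} IX (2004).
\bibitem[GG12]{gg12} M. Gromov and L. Guth, Generalizations of the
Kolmogorov--Barzdin embedding estimates, \emph{Duke Math. J.} 161 (2012).
\bibitem[Ha11]{ha11} A. Hassannezhad, Conformal upper bounds for the
eigenvalues of the Laplacian and Steklov problem, \emph{J. Funct. Anal.} 261
(2011).
\bibitem[HW23]{hw23} X. He and Z. Wang, Riemannian metrics with prescribed
volume and finite parts of Dirichlet spectrum, arXiv:2308.03115.
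\bibitem[Ja14]{ja14} P. Jammes, Prescription du spectre de Steklov dans une
classe conforme, \emph{Anal. PDE} 7 (2014); arXiv:1209.4571.
\bibitem[KM21]{km21} M. Karpukhin and A. Métras, Laplace and Steklov extremal
metrics via $n$-harmonic maps, arXiv:2103.15204.
\bibitem[Ko14]{ko14} G. Kokarev, Variational aspects of Laplace eigenvalues on
Riemannian surfaces, \emph{Adv. Math.} 258 (2014).
\bibitem[Lo96]{lo96} J. Lohkamp, Discontinuity of geometric expansions,
\emph{Comment. Math. Helv.} 71 (1996).
\bibitem[So83]{so83} G. W. Soules, Constructing symmetric nonnegative matrices,
\emph{Linear and Multilinear Algebra} 13 (1983).
\end{thebibliography}
\end{document}
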